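\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Least Compactifications of Open Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in characteristic zero and in every dimension at least three, when a normal crossing compactification of an open variety is dominated by all the others. The only obstruction is a curve parametrized by $\Gm$ in a boundary stratum. In dimension three the parametrization must be injective and unramified. This answers Hu's question on the minimality of the Fulton--MacPherson space. We also solve the problem of minimal models, in Zariski's sense, in dimension at least three and in any characteristic: a smooth projective variety is dominated by all its smooth projective birational models if and only if it contains no rational curve.
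\end{abstract}
\maketitle

\section{Introduction and the main theorems}

We work over an algebraically closed field, of characteristic zero unless we say otherwise.

Fix a quasi-projective base $B$ (a point is the main case) and a smooth variety $X^0$ over $B$, with $\dim X^0=d$. A curve is {\it vertical} if it maps to a point of $B$. A {\it partial compactification} of $X^0$ is a smooth variety $X$, quasi-projective over $B$, in which $X^0$ is the complement of a simple normal crossing divisor $D=\bigcup D_i$. It is a {\it compactification} if it is projective over $B$. Its {\it strata} are the connected components of the sets
$$\bigcap_{i\in I}D_i\setminus\bigcup_{j\notin I}D_j,\qquad I\ne\emptyset .$$
We say that $Y$ {\it dominates} $X$ if the identity of $X^0$ extends to a morphism $Y\to X$. A compactification is the {\it least} one if every compactification dominates it.

\begin{defn}
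A {\it $\Gm$-curve} of $X$ is a non-constant vertical morphism from $\Gm$ to a stratum. When $d=3$ we require in addition that it be injective and unramified.
\end{defn}

\begin{thm}\label{main}
Let $X$ be a compactification of $X^0$, and let $d\ge3$.
\begin{enumerate}
\item $X$ is the least compactification if and only if it has no $\Gm$-curve.
\item Let $d\ge4$, and let a finite group $G$ act on $X$ over $B$, preserving $X^0$ and acting freely on it. If $X$ has a $\Gm$-curve, then some $G$-equivariant compactification does not dominate $X$.
\end{enumerate}
\end{thm}

No condition is placed on the normal bundle of the curve, on its class in the cone of curves, or on the degree of $K_X+D$. For $d\ge4$ the curve may have arbitrary singularities. The statement is false for surfaces: a minimal surface of general type is the least compactification of the complement of a $(-2)$-curve.

\smallskip\noindent
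{\sl $\bullet$ Configuration spaces.}
\smallskip

Let $V$ be a smooth projective variety of positive dimension, and let $F(V,n)\subset V^n$ be the complement of the diagonals. A compactification of $F(V,n)$ is {\it symmetric} if the action of the symmetric group $\Sigma_n$ extends to it. Examples are the space $V[n]$ of Fulton and MacPherson \cite{FM} and Ulyanov's space \cite{Ul}, which dominates $V[n]$. Hu asked in \cite[\S1]{Hu} whether $V[n]$ is the minimal symmetric compactification. Reading ``the minimal'' as ``the least'', we obtain a complete answer.

\begin{thm}\label{config}
Let $n\ge2$. If $V$ is a curve of positive genus, then $V[n]$ is the least compactification of $F(V,n)$. For every other $V$ there is no least compactification of $F(V,n)$, and no least one among the symmetric compactifications.
\end{thm}

\smallskip\noindent
{\sl $\bullet$ Arrangements.}
\smallskip

Hu \cite{Hu} compactified the complement of an arrangement $\cD$ of smooth subvarieties of $V$ by an iterated blowup $\Bl_\cD V$. Unless the union of $\cD$ is a divisor, neither this construction nor any other gives a least compactification.

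\begin{cor}\label{arr}
Let $\dim V\ge3$, and let $Z\subset V$ be a closed subset with an irreducible component of codimension at least two. Then $V\setminus Z$ has no least compactification.
\end{cor}

\smallskip\noindent
{\sl $\bullet$ Minimal models and resolutions.}
\smallskip

Now forget the open set. A {\it model} of a function field over $B$ is a smooth variety, projective over $B$, with that function field. It is {\it least} if every model dominates it, and {\it relatively minimal} if it dominates no other model. Least models are the minimal models of Zariski \cite{Za}. For a surface one exists exactly when the surface is not ruled.

\begin{thm}\label{models}
Let $X$ be a model of dimension at least three.
\begin{enumerate}
\item In any characteristic, $X$ is least if and only if it contains no vertical rational curve.
\item In characteristic zero, the function field of $X$ has either exactly one or infinitely many relatively minimal models.
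\end{enumerate}
\end{thm}

The proof of (1) changes $X$ only over one point of $B$. Hence a variety $B$ of dimension at least three has a least projective resolution if and only if some projective resolution has no rational curve in its fibers. This remains true if resolutions are required to be isomorphisms over the smooth locus. The fibers of a resolution of a klt variety are rationally chain connected \cite{HM}, so a singular klt variety of dimension at least three never has a least resolution.

\smallskip\noindent
{\sl $\bullet$ Earlier work.}
\smallskip

The ``if'' part of Theorem \ref{models}(1) is Abhyankar's lemma; see \cite[VI.1]{Ko}. For $d\ge4$, the ``if'' part of Theorem \ref{main}(1) is its expected logarithmic form. Related extension theorems for moduli spaces are in \cite{dJO} and \cite{HKT}, and the hyperbolicity of boundary strata is studied in \cite{LZ}. Flops give the familiar examples of fields without a least model, and Fujiki \cite{Fu} studied the non-uniqueness of relatively minimal models.

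The main content of this paper is the converse: {\it every} curve of the stated kind is an obstruction. I have not found this, or the special form of the criterion in dimension three, in the literature. The proof borrows three ideas. Step 3 in \S\ref{flip} follows the description of the formal neighborhood of a one-dimensional stratum by Nicaise, Xu and Yu \cite{NXY}. Step 3 in \S\ref{lift} is a version of N\'eron's smoothening \cite{BLR}, with a surface in place of a section. Lemma \ref{discs} is a local analogue of the Abhyankar--Moh theorem \cite{AM}, which we deduce from a theorem of Hom \cite{Hom} on cable knots.

\medskip

In \S\ref{ext} we find a $\Gm$-curve whenever a map fails to extend. In \S\ref{flip} we flip a smoothly embedded $\Gm$ after suitable blowups. In \S\ref{lift} we lift an arbitrary $\Gm$-curve to an embedded one. The statements above are deduced in \S\ref{proofs}.

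\section{Extension of morphisms}\label{ext}

In this section $X$ is a compactification of $X^0$, and $d$ is arbitrary. A {\it test curve} in a partial compactification is a vertical, locally closed curve $C^0\cong\Gm$ contained in a stratum of codimension one.

\begin{prop}\label{indet}
Suppose that some partial compactification does not dominate $X$. Then there are a partial compactification $W$ dominating $X$ and a test curve in $W$ that is not contracted in $X$.
\end{prop}

\begin{proof}
Start with a $W$ that does not dominate $X$. Embed $X$ in $B\times\PP^N$. The map $W\dashrightarrow X$ is given by a linear system $M$ without fixed components, whose base locus is nonempty and lies in the boundary.

An {\it admissible blowup} consists in deleting a closed subset of the boundary and then blowing up a smooth closed subvariety contained in a stratum. The result is a partial compactification. Any subvariety of the boundary, of codimension at least two in $W$, can be blown up in this way near its generic point. We keep the letter $M$ for the transformed system.

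It suffices to find, after admissible blowups, a vertical curve $C\cong\PP^1$ that lies in one boundary component, meets the others in at most two points, misses the base locus, and has $M\cdot C>0$. We then delete the base locus from $W$ and take $C^0$ to be $C$ minus two points.

{\it Case 1. After some admissible blowups, the base locus has a component $Z$ of codimension two.} Resolve the indeterminacy over the two-dimensional regular local ring $\cO_{W,Z}$. This gives a finite sequence of admissible blowups with centers of codimension two, after which no base point lies over the generic point of $Z$. Let $C$ be a general fiber of the last exceptional divisor. The last center lies on at most two boundary components, and $M\cdot C$ is the multiplicity of $M$ along it. So $C$ is as required.

{\it Case 2. The base locus has codimension at least three after every sequence of admissible blowups.} Let $Z$ be one of its components, of codimension $c$. Near its generic point, cut out $Z$ by $c$ equations that include those of the boundary components through $Z$. Blow up $Z$, and let $\Pi\cong\PP^{c-1}$ be a general fiber of the exceptional divisor. The other boundary components meet $\Pi$ in coordinate hyperplanes, and $M$ restricts to a nonzero system of forms of degree $m>0$.

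Some coordinate occurs in one of these forms. At the corresponding coordinate vertex $p$, the system has multiplicity less than $m$. Blow up the section formed by the points $p$, along which $M$ has multiplicity $m'<m$. The base locus now meets $\Bl_p\Pi$ in codimension at least two. It therefore misses the proper transform $C$ of a general line through $p$. We have $M\cdot C=m-m'>0$. Moreover, $C$ can meet the other boundary components only over $p$ and on the coordinate hyperplane opposite to $p$.
\end{proof}

The next lemma is needed only for $d=3$.

\begin{lem}\label{discs}
Let $\tau\mapsto(x(\tau,e),y(\tau,e))$ be a holomorphic family of maps from a disc to $\mathbb C^2$. Suppose that it is an injective immersion for all small $e\ne0$ and is non-constant for $e=0$. Then the branch traced by the limit map near $\tau=0$ is smooth.
\end{lem}

\begin{proof}
We use the knot invariant $\varepsilon$ of \cite{Hom}. It vanishes on smoothly slice knots, it is nonzero on nontrivial torus knots, and if $\varepsilon(K)\neq0$ then every cable of $K$ has the same $\varepsilon$ as $K$.

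Center the coordinates at the image of $(0,0)$, with $x=0$ not tangent to the branch. Let $N$ be the order of $x(\tau,0)$. For $0<|e|\ll\eta\ll1$, the set $|x(\tau,e)|\le\eta$ near $\tau=0$ is a closed disc, properly embedded in a bidisc. Its boundary $K$ is therefore a slice knot.

Near $K$ use the coordinate $s=x^{1/N}$. Then $y=\sum_{j\ge0}e^jy_j(s)$, with each $y_j$ meromorphic at $s=0$. Order the monomials $e^js^l$ lexicographically by $(j,l)$. For an $N$-th root of unity $\zeta\ne1$, the difference $y(s)-y(\zeta s)$ is nonzero, and its first term dominates the rest on $|x|=\eta$. The orders of these differences filter the group of $N$-th roots of unity by subgroups.

Average $y$ over the successive subgroups. Just as for a Puiseux series, we get a sequence of knots, each a cable of the preceding one, ending with $K$. The steps with $j=0$ produce the link of the branch. If the branch were singular, $K$ would be an iterated cable of a nontrivial torus knot. Then $\varepsilon(K)\ne0$, a contradiction.
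\end{proof}

\begin{lem}\label{image}
If $W$ dominates $X$ and some test curve $C^0\subset W$ is not contracted in $X$, then $X$ has a $\Gm$-curve.
\end{lem}

\begin{proof}
Let $\varphi:W\to X$ be the morphism. Since $W$ is separated, $\varphi^{-1}(X^0)=X^0$. Each $\varphi^{-1}(D_i)$ is a union of boundary components, so it either contains $C^0$ or misses it. Hence $\varphi(C^0)$ lies in one stratum. This proves the lemma when $d\ne3$.

Let $d=3$, and let $\Gamma$ be the closure of $\varphi(C^0)$. Its normalization is $\PP^1$, and the image $U$ of $C^0$ in $\PP^1$ omits at most two points. It suffices to show that $U\to X$ is injective and unramified. This is clear if the stratum is a curve. Suppose that it is a surface, with local equation $z=0$. By the Lefschetz principle we may work over $\mathbb C$.

Near $a\in C^0$ there are analytic coordinates $(\tau,w,e)$ with $C^0=\{w=e=0\}$ and $z\circ\varphi=e^m$. Here $m$ is independent of $a$. For $e\ne0$, the map $\varphi$ embeds the disc $\{(\tau,0,e)\}$ in the surface $z=e^m$. By Lemma \ref{discs}, the branch of $\Gamma$ defined by $a$ is smooth. So $U\to X$ is unramified.

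Suppose that $a,b\in C^0$ define different branches through the same point. The two limit discs in the surface $z=0$ have an isolated intersection. Such an intersection persists under deformation, so the two nearby discs in $z=e^m$ meet. This contradicts the injectivity of $\varphi$ on $X^0$.
\end{proof}

Proposition \ref{indet} and Lemma \ref{image} together give the following.

\begin{cor}\label{extend}
If $X$ has no $\Gm$-curve, then every partial compactification dominates $X$, and all its test curves are contracted in $X$.
\end{cor}

\section{Flipping an embedded curve}\label{flip}

In this section the characteristic is arbitrary.

\begin{prop}\label{flipprop}
Let $X$ be smooth of dimension $d\ge3$ and projective over $B$, with a simple normal crossing divisor $D$, possibly empty. Let $C^0\cong\Gm$ be a vertical, locally closed curve such that each component of $D$ contains it or misses it. Let $C$ be its closure. Then there is a smooth variety $Y$, projective over $B$ and containing $X\setminus C$ as an open subset, with the following properties.
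\begin{enumerate}
\item The complement of $X\setminus(D\cup C)$ in $Y$ is a simple normal crossing divisor.
\item If a rational map $X\dashrightarrow X'$ is defined along $C$ and does not contract $C$, then $Y\dashrightarrow X'$ is undefined at some point outside $X\setminus C$.
\end{enumerate}
If a finite group $G$ acts on $(X,D)$ over $B$ and the curves $gC$, $g\in G$, are pairwise disjoint, then the construction can be made equivariantly along all of them.
\end{prop}

\begin{proof}
All the centers below lie over $C$. We add each exceptional divisor to $D$ and keep the notation $X$, $D$, $C$.

\smallskip
{\it Step 1. We make $C$ the closure of a stratum.} Blow up the points of $C\setminus C^0$ repeatedly. Eventually $C\cong\PP^1$, and exactly two components of $D$ meet $C$ without containing it. Call them $D_0$ and $D_\infty$. They meet $C$ transversally, at $0$ and at $\infty$.

Suppose that $C$ lies in exactly $r<d-1$ components of $D$. Let $W$ be their intersection near $C$, with $W=X$ if $r=0$. Blow up $C$. The proper transform of $W$ meets the exceptional divisor in $\PP(N_{C/W})$. Replace $C$ by a section of this bundle. The new curve lies in $r+1$ components, and still meets only $D_0$ and $D_\infty$ among the others, transversally. After repeating this, $C$ lies in $d-1$ components $D_1,\dots,D_{d-1}$.

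\smallskip
{\it Step 2. We make $C$ contractible.} Let $H$ be sufficiently ample and put $k=H\cdot C$. Let $t,x_1,\dots,x_{d-1}$ be equations of $D_0,D_1,\dots,D_{d-1}$ at the point $0\in C$. Let $X_1\to X$ be the blowup of the ideal
$$J=(t^k,x_1,\dots,x_{d-1}),$$
and write $J\cO_{X_1}=\cO(-E)$.

One chart of $X_1$ is smooth, with coordinates $t$ and $x_i/t^k$. It contains the end of the proper transform of $C$, and we rename its divisor $t=0$ as $D_0$. The other charts have transversal singularities of type $A_{k-1}$ along a locus $\Theta$ disjoint from $C$. In particular $X_1$ is normal. Blowing up the singular locus repeatedly resolves $X_1$. The result is the variety obtained from $X$ by blowing up the end of $C$ successively $k$ times, so its boundary has simple normal crossings.

On $X_1$ put $a_i=-D_i\cdot C$ for $1\le i\le d-1$. The blowup increases each of these numbers by $k$, so we may assume that all $a_i>0$.

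Since $H$ is sufficiently ample, $\cI_C\otimes H$ is globally generated and its sections separate the points of $X\setminus C$. Also, some section of $H$ cuts out the divisor $k[0]$ on $C$. Hence $J\otimes H$ is globally generated, and so is $H-E$ on $X_1$. The latter has degree zero on $C$. It is positive on the exceptional curves of $X_1\to X$, and it contracts no other curve. Stein factorization of the resulting map $X_1\to B\times\PP^N$ gives a birational morphism
$$X_1\to\bar X$$
to a normal variety projective over $B$. It contracts $C$ to a point $p$ and is an isomorphism elsewhere.

\smallskip
{\it Step 3. The point $p$ is formally toric.} Let $T$ be the total space of $\bigoplus_i\cO_{\PP^1}(-a_i)$, and let $\mathfrak X$ be the completion of $X_1$ along $C$. The conormal bundle of $C$ is $\bigoplus_i\cO(a_i)$, and its symmetric powers have no $H^1$. So a line bundle on $\mathfrak X$ is determined by its degree on $C$.

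In particular $\cO(D_0)\cong\cO(D_\infty)$ on $\mathfrak X$, and these two divisors define a map $\mathfrak X\to\PP^1$. Each $\cO(D_i)$ is the pull-back of $\cO(-a_i)$, so the equations of the $D_i$ lift this map to $T$. The lift identifies $C$ with the zero section and is an isomorphism on conormal bundles. It therefore identifies $\mathfrak X$ with the completion of $T$ along the zero section, and $D$ with the toric boundary.

Choose a lattice basis $e_0,u_1,\dots,u_{d-1}$ and put $e_\infty=-e_0+\sum a_iu_i$. The maximal cones of $T$ are
$$\sigma_0=\langle e_0,u_1,\dots,u_{d-1}\rangle,\qquad
\sigma_\infty=\langle e_\infty,u_1,\dots,u_{d-1}\rangle .$$
Their union $\sigma$ is strictly convex. Since $d\ge3$, each facet of $\sigma$ omits one of $e_0,e_\infty$ and one of the $u_i$. Thus the proper faces of $\sigma$ are smooth cones of $T$, and the map $T\to T_\sigma$ to the affine toric variety of $\sigma$ contracts only the zero section.

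By the theorem on formal functions, $R=\widehat\cO_{\bar X,p}$ is the completed local ring of $T_\sigma$ at its fixed point. Since $X_1$ and $T$ become proper over $\Spec R$, the formal isomorphism also identifies their base changes to $\Spec R$.

\smallskip
{\it Step 4. We resolve $p$ in another way.} Since $d-1\ge2$, there are positive integers $b_i$ such that $\sum(a_i+b_i+1)u_i$ is primitive. Put
$$r_0=e_0+\sum b_iu_i,\qquad r_\infty=e_\infty+\sum u_i .$$
These vectors lie in the interiors of $\sigma_0$ and $\sigma_\infty$. Their sum is the primitive vector just chosen, which lies in the relative interior of the wall $\sigma_0\cap\sigma_\infty$. Since the $e_0$-coordinate of $r_0$ is $1$, the cone $\langle r_0,r_\infty\rangle$ is smooth.

Take the star subdivision of $\sigma$ at $r_0$, and then at $r_\infty$. The resulting fan contains $\langle r_0,r_\infty\rangle$. Make it smooth by star subdivisions centered in the relative interiors of singular cones. This leaves $\langle r_0,r_\infty\rangle$ and the boundary of $\sigma$ unchanged.

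All the new rays are interior to $\sigma$, and a composite of star subdivisions has a relatively ample exceptional divisor. So the resulting resolution of $T_\sigma$ is the blowup of an ideal supported at the fixed point. Transfer this ideal to $\bar X$ through $R$ and blow it up. Then resolve along $\Theta$ as in Step 2. The result $Y$ is smooth and projective over $B$, and satisfies (1).

Let $v_0$ and $v$ be the divisorial valuations given by $r_0$ and $r_0+r_\infty$. On $Y$, the center of $v$ is contained in the center of $v_0$. On $X_1$, the center of $v_0$ is the point $0\in C$, whereas the center of $v$ is all of $C$. So on $X'$ the center of $v_0$ is a point and that of $v$ is a curve. Hence $Y\dashrightarrow X'$ is undefined along the center of $v$. This proves (2).

\smallskip
In the equivariant case, take $H$ invariant and sufficiently ample for $\bigcup gC$. Make every other choice along $C$, and transport it to $gC$ by $g$.
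\end{proof}

\section{Lifting a $\Gm$-curve}\label{lift}

We cannot resolve a singular $\Gm$-curve by blowing up its singular points, because this would add punctures to the curve. We blow up along the whole curve instead, guided by a surface through it.

\begin{prop}\label{liftprop}
Let $X$ be a compactification with a $\Gm$-curve, and let $d\ge3$. Let $G$ be as in Theorem \ref{main}(2) if $d\geq4$, and trivial if $d=3$. Then there is a $G$-equivariant compactification $W$ dominating $X$, with a test curve that is not contracted in $X$ and whose $G$-translates have pairwise disjoint closures.
\end{prop}

\begin{proof}
Extend the $\Gm$-curve to $f:\PP^1\to X$. Let $D_1,\dots,D_r$ be the components of $D$ containing its image. The other components miss $f(\Gm)$. If $d=3$ and $r=2$, then $f$ embeds $\Gm$ in a one-dimensional stratum. We blow up the closure of that stratum. Over $\Gm$ the open stratum of the exceptional divisor is a trivial $\Gm$-bundle, and any section is a test curve. So we may assume that $r=1$ when $d=3$.

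\smallskip
{\it Step 1. A surface through the graph.} Let $C\subset X\times\PP^1$ be the graph of $f$, and let $C^0\cong\Gm$ be its open part. The normal bundle of $C$ is $f^*T_X$. All vector bundles on $\Gm$ are trivial, and surjections between them split. So there is a section $v$ of $f^*T_X$ over $C^0$ that is nowhere tangent to any of $D_1,\dots,D_r$. Its annihilator in the conormal bundle is free of rank $d-1$.

Let $L$ be sufficiently ample on $X\times\PP^1$. A basis of this annihilator, multiplied by a section of $L|_C$ that vanishes only at $0$ and $\infty$, and to high order there, extends over $C$. It then lifts to sections $s_1,\dots,s_{d-1}$ of $\cI_C\otimes L$. Add to each $s_j$ a general section of $\cI_C^2\otimes L$, and let $S$ be the common zero scheme.

Near $C^0$, the scheme $S$ is a smooth surface tangent to $v$, and each of $D_1,\dots,D_r$ cuts out the reduced curve $C^0$ on it. The sections of $\cI_C^2\otimes L$ take arbitrary values on any subscheme of length at most two disjoint from $C$. Hence $S$ is a complete intersection of pure dimension two, with no component over $D$.

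\smallskip
{\it Step 2. Embedding the curve.} We construct an equivariant blowup $X_1\to X$, possibly singular, which is an isomorphism over $X^0$. The map $S\to X$ will lift to $X_1$ near $C^0$, the lift will embed $C^0$ as a locally closed curve, and the translates of this curve will have disjoint closures.

{\it Suppose that $d\ge4$.} Containing a subscheme of length two off $C$ imposes $2(d-1)$ independent conditions on $S$. Since $2(d-1)>d$, the surface $S$ contains no fiber $\{x\}\times\PP^1$. So it is finite over $X$.

Consider the subschemes of length two in the fibers over $X^0$, and the pairs $\{(x,t),(gx,t')\}$ with $x\in X^0$ and $g\ne1$. Each of these families has dimension $d+2\le2(d-1)$. So only finitely many of their members lie on $S$. Thus the finite morphism
$$q:G\times S\to X,\qquad (g,(x,t))\mapsto gx,$$
is a closed immersion over the complement of a finite subset of $X^0$.

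Near $D$, the cokernel of $\cO_X\to q_*\cO$ is therefore killed by some power $\cI_D^k$. Let $J\subset\cO_X$ be the preimage of $\cI_D^k\,q_*\cO$, and put $X_1=\Bl_JX$. The ideal $J$ is invariant and contains $\cI_D^k$. If $\delta$ is a local equation of $D$, then $\cO_X[J/\delta^k]\to q_*\cO$ is surjective near $D$. So $q$ lifts to $X_1$, and the lift is a closed immersion over a neighborhood of $D$. In particular it embeds $G\times C$.

{\it Suppose that $d=3$.} Here we must choose $v$ with more care. Let $\Gamma=f(\PP^1)$, and let $z$ be the canonical section of $\cO(D_1)$. Take a section $h$ of an ample line bundle such that $h|_{D_1}$ vanishes to order exactly one along $\Gamma$. Add to $v$ a suitable vector field tangent to $D_1$, with poles of high order at $0$ and $\infty$. We can thus arrange that $dh(v)/dz(v)$ has poles at both points.

Put $X_1=\Bl_\Gamma X$. Near $C^0$ the ideal $\cI_\Gamma\cO_S$ is generated by $z$. So $S$ lifts there to the open set $U\subset X_1$ where $z$ generates $\cI_\Gamma\cO_{X_1}$. The section $h/z$ is regular on $U$ and restricts to $dh(v)/dz(v)$ on $C^0$. Hence $C^0\to U$ extends to neither end of $C^0$, and so it is proper. It is also injective and unramified, because $f|_{\Gm}$ is. Thus it is a closed immersion.

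\smallskip
{\it Step 3. Smoothing the ambient variety along the curve.} The curve $C^0$ has arbitrarily small affine neighborhoods in $X_1$. Indeed, take any closed subset of a projective closure of $X_1$ that misses $C^0$. A high power of an ample bundle has a section that vanishes on this subset and whose only zeros on $C\cong\PP^1$ are $0$ and $\infty$.

Choose such a neighborhood $\Spec A$ in which $C^0$ is closed and which misses the preimages of the $D_j$ with $j>r$. Line bundles on $C^0$ are trivial, so we may assume that $D_1,\dots,D_r$ pull back to principal divisors, with equations $z=z_1,z_2,\dots,z_r$.

Let $R$ be the ring of the formal completion of $S$ along $C^0$. It is a $z$-adically complete regular domain of dimension two, with $R/zR=\cO(C^0)$. Each $z_i/z$ is a unit in $R$. The $z$-adic completion $\hat A$ of $A$ surjects onto $R$. Let $I$ be the kernel.

The points of $\Spec R[1/z]$ map to $X^0$. Since $A\to\hat A$ is a regular homomorphism, $\hat A$ is regular at these points. Hence $(I/I^2)[1/z]$ is locally free, of rank $\rho\le d-2$. The double dual $\Lambda$ of the $R$-module $I/I^2$ is projective, since $R$ is regular of dimension two. It is free, since it is free modulo $z$.

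Choose $c\ge1$ such that $z^c$ kills the kernel and the cokernel of $I/I^2\to\Lambda$. Choose $w_1,\dots,w_\rho\in I$ mapping to $z^c$ times a basis of $\Lambda$. For each $g\in I$ there are then $a_j\in\hat A$ with
\begin{equation}\label{rel}
z^{2c}g-z^c\sum a_jw_j\in I^2 .
\end{equation}
Put
$$\fa=(z^{3c})+z^cI+I^2+(w_1,\dots,w_\rho).$$
This ideal contains a power of $z$, so it comes from an ideal of $A$, also denoted $\fa$. Its zero set is $C^0$. Consider the chart $A'=A[\fa/z^{3c}]$ of its blowup. By flatness,
$$\hat A':=A'\otimes_A\hat A=\hat A\big[\,I/z^{2c},\ w_1/z^{3c},\dots,w_\rho/z^{3c}\big].$$
This ring surjects onto $R$, so $C^0$ is a closed curve in $\Spec A'$. The kernel $I'$ of the surjection is generated by the elements $g'=g/z^{2c}$, $g\in I$, and $w_j'=w_j/z^{3c}$. Dividing \eqref{rel} by $z^{4c}$ gives
$$g'\in\sum a_jw_j'+I'^2 .$$
So $I'/I'^2$ is generated by at most $d-2$ elements.

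At a closed point of $C^0$ the rings $A'$ and $\hat A'$ have the same completion, of dimension $d$. Its cotangent space is spanned by the $w_j'$, by $z$, and by a parameter on $C^0$. Hence $\Spec A'$ is smooth there and $z$ is a local coordinate. Since $I\subset z^2\hat A'$, each $z_i/z$ is a unit there as well. Thus near $C^0$ the boundary is the smooth divisor $z=0$.

\smallskip
{\it Step 4. Conclusion.} Extend $\fa$ to $X_1$ by taking the closure of the subscheme it defines. Its $G$-translates have disjoint zero sets. Blow up their product. Then take an equivariant log resolution that is an isomorphism wherever the variety and its reduced boundary are smooth \cite{BM}. The result $W$ is a $G$-equivariant compactification dominating $X$. By Step 3, $C^0$ is a test curve in $W$. It maps onto $f(\Gm)$, and by Step 2 its translates have disjoint closures.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

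\begin{proof}[Proof of Theorem \ref{main}]
If $X$ has no $\Gm$-curve, it is least by Corollary \ref{extend}. Otherwise take $W$ and its test curve from Proposition \ref{liftprop}, and apply Proposition \ref{flipprop} to them. The curve lies in the boundary, so the result $Y$ is a $G$-equivariant compactification of $X^0$. The morphism $W\to X$ does not contract the curve, so $Y$ does not dominate $X$. This proves (2), and with $G$ trivial it completes the proof of (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{arr}]
We show that every compactification $X$ of $X^0=V\setminus Z$ has a $\Gm$-curve. Suppose that $X$ has none. Choose an open subset $V_0\supset X^0$ of $V$ such that $Z_0=V_0\setminus X^0$ is smooth, irreducible and of codimension at least two. Then $W=\Bl_{Z_0}V_0$ is a partial compactification.

By Corollary \ref{extend}, $W$ maps to $X$, and the lines in the fibers of $W\to V_0$ are contracted. So the fibers are contracted, and the map descends to a morphism $V_0\to X$. The preimage of the divisor $D$ is then $Z_0$, which is impossible for reasons of dimension.
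\end{proof}

\begin{proof}[Proof of Theorem \ref{config}]
Suppose that $V$ is a curve of positive genus. A map from $\Gm$ to a stratum of $V[n]$ has constant image in $V^n$. By the description of screens in \cite{FM}, the fibers of a stratum over $V^n$ are products of moduli spaces $M_{0,j}$. These embed in powers of $\PP^1\setminus\{0,1,\infty\}$, so the map is constant. By Corollary \ref{extend}, $V[n]$ is least.

Suppose that $\dim V\ge2$. By the preceding proof, every compactification of $F(V,n)$ has a $\Gm$-curve. The dimension is at least four and $\Sigma_n$ acts freely on $F(V,n)$. So both parts of Theorem \ref{main} apply.

It remains to treat $V=\PP^1$. For $n\ge3$ we have $F(\PP^1,n)\cong\mathrm{PGL}_2\times M_{0,n}$, where $\mathrm{PGL}_2$ is the complement of a smooth quadric $Q\subset\PP^3$.

Let $n\ge4$. If a compactification $X$ had no $\Gm$-curve, there would be a morphism $\PP^3\times M_{0,n}\to X$ contracting the lines in each $Q\times\{m\}$. It would then be constant on $\PP^3\times\{m\}$, which is absurd. So Theorem \ref{main} applies again.

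For $n=2$ and $n=3$ we have the symmetric compactifications $\PP^1\times\PP^1$ and $\PP^3$. Neither dominates another compactification. It therefore suffices to find, in each case, a symmetric compactification that does not dominate it.

For $n=3$, the group $\Sigma_3$ acts on $Q\cong\PP^1\times\PP^1$ faithfully through one factor. A general line of one ruling thus has six disjoint translates, and we apply Proposition \ref{flipprop}.

For $n=2$, blow up a point of the diagonal. Then, twice, blow up the point where its proper transform meets the latest exceptional curve. The diagonal becomes a $(-1)$-curve meeting the rest of the boundary in one point. Contract it. All these steps are equivariant, because $\Sigma_2$ fixes the diagonal pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
(1) If $X$ has no vertical rational curve, every rational map to $X$ over $B$ from a smooth $B$-variety is a morphism \cite[VI.1]{Ko}. Conversely, let $C$ be a vertical rational curve. Blow up points until it is smooth, and apply Proposition \ref{flipprop} with $D=\emptyset$. The resulting model does not dominate $X$.

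(2) Every model dominates a relatively minimal one, since the relative Picard number drops under a nontrivial birational morphism of models. Suppose that $X_1,\dots,X_s$ are all the relatively minimal models, with $s\ge2$. None is least, so each $X_i$ contains a vertical rational curve $\Gamma_i$.

Let $W$ be a model dominating all the $X_i$. Since $X_i$ is smooth, the generic point of $\Gamma_i$ lifts to $W$ with the same residue field (the Lang--Nishimura lemma). This gives a vertical rational curve $C_i\subset W$ that is not contracted in $X_i$. After blowing up points, we may assume that the $C_i$ are smooth and that any two are equal or disjoint.

Apply Proposition \ref{flipprop} to the distinct curves $C_i$ in turn. Each application changes the variety only along its own curve, so the points of indeterminacy created earlier remain. The final model dominates none of the $X_i$, a contradiction.
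\end{proof}

\end{document}
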